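# On Control of the FDR by the Newman–Keuls Procedure for Pairwise Comparisons

Claude

*Autonomous unpublished manuscript*

## Abstract

The Newman–Keuls procedure is one of the oldest methods for comparing all pairs among $k$ normal means. It does not control the familywise error rate. It has been suggested that it controls the false discovery rate (FDR), but the support for this claim consists of simulations and a result for widely separated clusters of equal means. In this paper, we first bound the FDR of a general multiple range procedure, using an idea developed for hierarchically ordered hypotheses. We then prove that the Newman–Keuls procedure controls the FDR at its nominal level $\alpha$, for every $k$ and every configuration of the means, provided that $\alpha\le 1/9$ and there are at least $2k-3$ error degrees of freedom. This covers known variance and all balanced one-way and randomized complete block designs with three or more replicates. With two replicates, we show that the FDR is at most $1.09\alpha$. Finally, we give a uniformly more powerful procedure with the same FDR control.

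**Keywords:** False discovery rate, hierarchical testing, multiple range test, Newman–Keuls procedure, pairwise comparisons, studentized range.

## Notation Index

| Symbol | Description | Section |
|---|---|---|
| $k,\ \nu$ | The number of groups and the error degrees of freedom. | 2 |
| $C$ | A class, that is, a maximal set of two or more groups with equal means. | 2 |
| $k_0$ | The number of groups that belong to some class. | 2 |
| $W(A)$ | The range of the sample means of the groups in $A$. | 2 |
| $Q_p,\ q_p(\alpha)$ | The studentized range of $p$ means and its upper $\alpha$ point. | 2 |
| $c_p$ | The critical constant for sets of $p$ groups. | 2 |
| $i\to j$ | The pair $\{i,j\}$ is rejected and $X_i<X_j$. | 2 |
| $R,\ V(C)$ | The numbers of rejected pairs overall and within $C$. | 2 |
| $N(C)$ | The number of groups isolated from $C$. | 3 |

## 1. Introduction

In many experiments, several treatments are observed under the same conditions and every pair of treatments is to be compared. The procedure of Newman (1939) and Keuls (1952), also called the Student–Newman–Keuls test, does this hierarchically. The range of all $k$ sample means is tested first. If it is significant, the two stretches of $k-1$ consecutive ordered means are tested, and so on, with every test performed at the same level $\alpha$. The procedure has long been used in agriculture, biology and psychology.

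The familywise error rate (FWER) of this procedure is well understood (see Hochberg and Tamhane, 1987). If the variance is known and the means form widely separated tied pairs, the FWER approaches $1-(1-\alpha)^{\lfloor k/2\rfloor}$. Ryan (1960) and Einot and Gabriel (1975) restored FWER control by lowering the levels for short stretches. Much less is known about the false discovery rate (FDR) of Benjamini and Hochberg (1995). The textbook of Oehlert (2000) presents the Newman–Keuls procedure as a method for controlling the FDR. Shaffer (2007) proved FDR control for an extension of the procedure when the clusters of equal means are well separated and the statistics of different clusters are independent. For the original procedure, and for clusters that are not well separated, she gave simulation evidence. We know of no proof for arbitrary means, even when the variance is known.

Other work on the FDR for pairwise comparisons concerns the Benjamini–Hochberg (BH) procedure and its modifications (Williams, Jones and Tukey, 1999; Yekutieli, 2008; Fithian and Lei, 2022). Pairwise statistics do not satisfy the positive dependence condition of Benjamini and Yekutieli (2001), and Dobriban (2026) showed that the BH procedure can fail for correlated two-sided normal tests. These results do not apply to multiple range tests.

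In this paper, we prove that the Newman–Keuls procedure controls the FDR for arbitrary means whenever $\alpha\le1/9$ and there are at least $2k-3$ error degrees of freedom. Our approach comes from Lynch and Guo (2016), who studied hypotheses arranged in a fixed tree. They charge every false rejection to the highest true hypothesis above it, and they give that hypothesis a share of $\alpha$ proportional to its number of leaves. The share is large enough because a hypothesis can only be reached after rejections have been made outside its subtree.

In our problem, the highest true hypotheses are the classes of equal means, and a class of $n$ groups receives the share $n\alpha/k$. The theorems of Lynch and Guo (2016), and their extension to graphs by Ramdas et al. (2019), cannot be applied directly. The depth at which a class is tested now depends on the data, and only pairs count as discoveries. We deal with this through an exchange argument and a new inequality for the studentized range.

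A further finding is that the Newman–Keuls levels are smaller than FDR control requires. A stretch of $p$ means may be tested at level $p(k-1)\alpha/\{k(p-1)\}$, which is nearly $2\alpha$ for adjacent means when $k$ is large.

Section 2 sets up the model. Section 3 bounds the FDR of a general multiple range procedure, and Section 4 gives the results on FDR control. Section 5 states what remains open. All proofs are collected in Section 6.

## 2. Preliminaries

Let $X_1,\dots,X_k$ be independent with $X_i\sim N(\mu_i,\sigma^2)$. Let $s$ be independent of them with $\nu s^2/\sigma^2\sim\chi^2_\nu$, where $\nu$ is a positive integer. We also allow $\nu=\infty$, meaning that $s=\sigma$. With $r$ replicates, $\nu=k(r-1)$ in the one-way layout and $\nu=(k-1)(r-1)$ in the randomized complete block design. All procedures below are scale invariant, so we take $\sigma=1$. We ignore ties among the $X_i$, which have probability zero.

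The hypotheses to be tested are $\mu_i=\mu_j$ for $i<j$. For $A\subseteq\{1,\dots,k\}$, let $W(A)=\max_{i\in A}X_i-\min_{i\in A}X_i$. Let $Q_p$ have the distribution of $W(A)/s$ when $A$ consists of $p$ groups with equal means, and define $q_p(\alpha)$ by $\Pr(Q_p>q_p(\alpha))=\alpha$. Note that $Q_p$ is stochastically increasing in $p$.

**Definition 1** *(Multiple Range Procedure).* Let $0<c_2\le\dots\le c_k$.

1. Call a set $A$ with $|A|\ge2$ *significant* if $W(A)>c_{|A|}\,s$.
2. Reject the pair $\{i,j\}$ if every set containing $i$ and $j$ is significant.

The Newman–Keuls procedure at level $\alpha$ is the case $c_p=q_p(\alpha)$.

Every set is contained in a stretch of consecutive ordered means that has the same range. Since the constants are non-decreasing, it suffices to check stretches in step 2, and this gives the usual description of the procedure. Write $i\to j$ if $\{i,j\}$ is rejected and $X_i<X_j$. The description by stretches shows that
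$$
i\to j,\quad X_{i'}\le X_i,\quad X_{j'}\ge X_j\qquad\Longrightarrow\qquad i'\to j'. \tag{1}
$$

A *class* is a maximal set of two or more groups with equal means. Let $k_0$ be the total size of the classes. Let $R$ be the number of rejected pairs, and let $V(C)$ be the number of rejected pairs within the class $C$. Each false rejection lies within exactly one class. Hence, with $0/0=0$,
$$
\mathrm{FDR}=\sum_C E\left(\frac{V(C)}{R}\right). \tag{2}
$$

## 3. The FDR of a Multiple Range Procedure

In this section we bound each term of (2) for arbitrary critical constants. For a true hypothesis whose subtree has $m_i$ members, Lynch and Guo (2016) bound the corresponding proportion by $m_i/(m_i+r-1)$, where $r-1$ counts rejections made outside the subtree. The outside rejections that we use are those between $C$ and the remaining groups.

Call a group $h\notin C$ *isolated* from $C$ if no pair $\{h,i\}$ with $i\in C$ is rejected. Let $N(C)$ be the number of such groups.

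**Proposition 1.** *For every multiple range procedure and every class $C$ of size $n$,*
$$
E\left(\frac{V(C)}{R}\right)\le E\left(\frac{n-1+N(C)}{k-1}\,I\{V(C)>0\}\right).
$$

If no group is isolated, an error in $C$ costs only $(n-1)/(k-1)$, and these costs sum to at most one over the classes. Each isolated group increases the cost. However, when $V(C)>0$, an isolated group must lie inside the range of $C$ by (1), so it also increases the constant that this range must exceed. The next theorem sets the two effects against each other.

**Theorem 1** *(FDR Bound for Multiple Range Procedures).* *For every multiple range procedure, every $\nu$ and all $\mu_1,\dots,\mu_k$,*
$$
\mathrm{FDR}\le\sum_C\ \max_{|C|\le p\le k}\ \frac{p-1}{k-1}\,\Pr\left(Q_{|C|}>c_p\right).
$$

The bound depends on the sizes of the classes but not on the distances between them. When all the means are equal, it reduces to $\Pr(Q_k>c_k)$, which is the exact FDR.

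## 4. FDR Control

We now specialize the critical constants. By Theorem 1, what is needed is a comparison between the tails of studentized ranges of different sizes. This is supplied by Lemma 3 in Section 6.

**4.1. The Newman–Keuls Procedure.** Our main result is the following.

**Theorem 2** *(FDR Control of the Newman–Keuls Procedure).* *Let $\alpha\le1/9$ and $2k-3\le\nu\le\infty$. For all $\mu_1,\dots,\mu_k$, the Newman–Keuls procedure at level $\alpha$ satisfies*
$$
\mathrm{FDR}\le\frac{k_0}{k}\,\alpha\le\alpha .
$$

Equality holds when all the means are equal, so the largest possible FDR is exactly $\alpha$. The condition on $\alpha$ includes the conventional levels $0.01$, $0.05$ and $0.10$. The condition on $\nu$ holds in both designs of Section 2 as soon as $r\ge3$.

**4.2. A More Powerful Procedure.** The same argument allows higher levels for the shorter stretches.

**Theorem 3** *(FDR Control with Enlarged Levels).* *Under the conditions of Theorem 2, the multiple range procedure with*
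$$
c_p=q_p(\alpha_p),\qquad \alpha_p=\frac{p(k-1)}{k(p-1)}\,\alpha,\qquad p=2,\dots,k,
$$
*also satisfies $\mathrm{FDR}\le k_0\alpha/k$.*

Since $\alpha_p$ decreases to $\alpha_k=\alpha$, these constants are increasing in $p$, and the procedure makes every rejection that the Newman–Keuls procedure makes. Table 1 compares the levels with those of Ryan's FWER controlling procedure.

*Table 1. The level used for a stretch of $p$ means when $k=6$.*

| | $p=2$ | $p=3$ | $p=4$ | $p=5$ | $p=6$ |
|---|---|---|---|---|---|
| Ryan | $\alpha/3$ | $\alpha/2$ | $2\alpha/3$ | $5\alpha/6$ | $\alpha$ |
| Newman–Keuls | $\alpha$ | $\alpha$ | $\alpha$ | $\alpha$ | $\alpha$ |
| Theorem 3 | $5\alpha/3$ | $5\alpha/4$ | $10\alpha/9$ | $25\alpha/24$ | $\alpha$ |

**4.3. Fewer Degrees of Freedom.** Finally, we consider designs and levels that Theorem 2 does not cover.

**Theorem 4** *(FDR Bounds with Few Degrees of Freedom).* *The following hold for all $\mu_1,\dots,\mu_k$.*

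*(a) If $\alpha\le1/9$ and $\nu\ge k-1$, the Newman–Keuls procedure satisfies $\mathrm{FDR}\le\sqrt{32/27}\;k_0\alpha/k<1.09\,\alpha$.*

*(b) For every $\alpha\in(0,1)$ and every $\nu$, the multiple range procedure with $c_p=\max_{2\le n\le p}q_n(n\alpha/p)$ satisfies $\mathrm{FDR}\le k_0\alpha/k$.*

Part (a) applies to both designs with two replicates.

*Remark 1.* If the maximum in part (b) is attained at $n=p$ for every $p\le k$, then that procedure is the Newman–Keuls procedure itself. For any given $k$, $\nu$ and $\alpha$, this sufficient condition for exact control can be checked by comparing finitely many quantiles.

*Example 1.* Let $k=4$, $\nu=\infty$ and $\alpha=0.05$, and suppose that $(X_1,\dots,X_4)=(0,\,2.6,\,3.5,\,6.5)$. The Newman–Keuls constants are $2.772$, $3.314$ and $3.633$. The full range and both stretches of three means are significant. Among adjacent pairs, only $\{3,4\}$ is significant. Thus $\{1,4\}$, $\{1,3\}$, $\{2,4\}$ and $\{3,4\}$ are rejected. The procedure of Theorem 3 has $c_2=q_2(0.075)=2.518$, so it also rejects $\{1,2\}$.

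## 5. Conclusion

We have shown that, at all conventional levels, the Newman–Keuls procedure controls the FDR in balanced one-way and randomized complete block designs with at least three replicates. No separation between the means is needed, and the number of groups is arbitrary.

The result is not complete in every range of the parameters. With two replicates we have proved the bound $1.09\alpha$ rather than $\alpha$. For $\alpha>1/9$ or $\nu<k-1$, we have proved control at level $\alpha$ only for the adjusted constants of Theorem 4(b). These restrictions enter only through Lemma 3, and we do not know whether they are necessary. Unequal sample sizes and directional errors are not treated here.

## 6. Appendix

We begin with three lemmas on the range of a normal sample. In these lemmas, $L$ and $U$ are the minimum and maximum of $n\ge2$ independent standard normal variables, which are independent of $s$. We put $W=U-L$ and $\pi=\Phi(U)-\Phi(L)$. The density of $(L,U)$ is
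$$
n(n-1)\,\phi(l)\,\phi(u)\,\{\Phi(u)-\Phi(l)\}^{n-2},\qquad l<u. \tag{3}
$$

We use the following theorem of Cordero-Erausquin, Fradelizi and Maurey (2004): if $\gamma$ is a standard Gaussian measure and $K$ is a convex set symmetric about the origin, then $a\mapsto\gamma(e^aK)$ is log-concave on $\mathbb R$. The argument in part (b) below, for summands conditioned on their sum, goes back to Efron (1965).

**Lemma 1.** *(a) The conditional laws of $(L,U)$ given $W=w$, $w>0$, can be realized on one probability space so that $L$ is non-increasing and $U$ is non-decreasing in $w$.*

*(b) The conditional laws of $(L,U,s)$ given $W/s=t$, $t>0$, can be realized on one probability space so that $L$ and $s$ are non-increasing and $U$ is non-decreasing in $t$.*

*Proof of Lemma 1.* (a) Given $W=w$, the density of $U$ is proportional to $\phi(u)\phi(u-w)\{\Phi(u)-\Phi(u-w)\}^{n-2}$. The derivative of the logarithm of this expression with respect to $w$ is
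$$
u-w+(n-2)\Big/\int_0^w e^{-(u-w)v-v^2/2}\,dv ,
$$
which increases with $u$. The family therefore has monotone likelihood ratio, and its $v$-quantile $\kappa(w,v)$ is non-decreasing in $w$. By symmetry, $-L=w-U$ has the same conditional law as $U$, so $w-\kappa(w,v)=\kappa(w,1-v)$. Take $v$ uniform on $(0,1)$, and set $U=\kappa(w,v)$ and $L=-\kappa(w,1-v)$.

(b) For $\nu=\infty$ this is part (a), so let $\nu$ be finite. Substituting $l=\xi-w/2$ and $u=\xi+w/2$ in (3) and integrating over $\xi$ shows that the density of $W$ is proportional to $e^{-w^2/4}\gamma(wK)$, where
$$
K=\left\{(z_0,\dots,z_{n-2}):\ |z_i-z_0/\sqrt2|\le1/2\ \text{ for }1\le i\le n-2\right\}.
$$
By the theorem quoted above, $\log W$ has a log-concave density. The density of $-\log s$ at $b$ is proportional to $\exp(-\nu b-\nu e^{-2b}/2)$, which is also log-concave.

For two independent variables with log-concave densities, the conditional density of each given their sum has monotone likelihood ratio in the sum. Take $v'$ uniform and independent of $v$, and let $\log W$ be its conditional $v'$-quantile given that the sum is $\log t$. Then $-\log s=\log t-\log W$ is the conditional $(1-v')$-quantile of $-\log s$. Both are non-decreasing in $t$. Now construct $(L,U)$ from $W$ and $v$ as in part (a). ∎

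For $n\ge3$, define
$$
\Lambda=\frac{n-2}{\pi},\qquad \lambda(w)=E(\Lambda\mid W=w),\qquad \pi_0(w)=2\Phi(w/2)-1 .
$$

**Lemma 2.** *We have $\pi\le\pi_0(W)$. The function $\lambda$ is non-increasing and satisfies $\lambda(w)\le(n-3/2)/\pi_0(w)$.*

*Proof of Lemma 2.* The monotonicity of $\lambda$ follows from Lemma 1(a).

Fix $w=2x$. Given $W=w$, the midrange $\xi=(L+U)/2$ has an even density proportional to $e^{-\xi^2}\pi(\xi)^{n-2}$, where $\pi(\xi)=\Phi(\xi+x)-\Phi(\xi-x)$. For $\xi\ge0$, let $D(\xi)=\pi_0(w)-\pi(\xi)$. Then $D(0)=0$ and
$$
D'(\xi)=2\phi(x)\,e^{-\xi^2/2}\sinh(x\xi)\ge0 .
$$
This proves that $\pi\le\pi_0(W)$. Since $e^{-\xi^2/2}$ is decreasing, it also gives
$$
D(\xi)\ge2\phi(x)\,e^{-\xi^2/2}\{\cosh(x\xi)-1\}/x .
$$
Hence, for $\xi>0$, the function $\psi=D/D'$ satisfies
$$
\psi(\xi)\,x\coth(x\xi)\ge\frac{\cosh(x\xi)}{\cosh(x\xi)+1}\ge\frac12 .
$$
Since $D''/D'=x\coth(x\xi)-\xi$, we obtain
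$$
\psi'-2\xi\psi=1-\psi\,x\coth(x\xi)-\xi\psi\le\frac12 .
$$
The function $\psi(\xi)e^{-\xi^2}\pi(\xi)^{n-2}$ tends to zero at $0$ and at $\infty$. Integrating its derivative gives
$$
(n-2)\int_0^\infty D\,e^{-\xi^2}\pi^{n-3}\,d\xi=\int_0^\infty(\psi'-2\xi\psi)\,e^{-\xi^2}\pi^{n-2}\,d\xi\le\frac12\int_0^\infty e^{-\xi^2}\pi^{n-2}\,d\xi .
$$
This says that $\pi_0(w)\lambda(w)-(n-2)\le1/2$. ∎

**Lemma 3.** *Let $n\ge3$ and $c>0$, and let $d$ be an integer with $1\le d\le\min(\nu,2n-3)$. If $\Pr(Q_n>c)\le n/(9n-12)$, then*
$$
\frac{\Pr(Q_{n-1}>c)}{n-1}\le\left(1+\frac{2n-3-d}{(n-1)(2n-3+2d)}\right)\frac{\Pr(Q_n>c)}{n}.
$$

*Proof of Lemma 3.* Let $G(w)=\Pr(cs<w)$. The ratio of the densities (3) for the sample sizes $n-1$ and $n$ is $\Lambda/n$. Hence $E\Lambda=n$ and
$$
\Pr(Q_n>c)=E\,G(W),\qquad n\Pr(Q_{n-1}>c)=E\{\Lambda\,G(W)\}. \tag{4}
$$
Let $G_0=g\,\pi_0^d$, where the constant $g$ is chosen so that $E\,G_0(W)=E\,G(W)$. By Lemma 2, (3) and $d\le2n-3$,
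$$
E\,\pi_0(W)^d\ge E\,\pi^d=\frac{n(n-1)}{(n+d)(n+d-1)}\ge\frac{n}{9n-12}.
$$
Therefore $g\le1$. We will establish the two inequalities
$$
E\{\Lambda\,G(W)\}\le E\{\Lambda\,G_0(W)\}, \tag{5}
$$
$$
E\{\Lambda\,G_0(W)\}\le\frac{(2n-3)(n+d)}{2n-3+2d}\,E\,G_0(W). \tag{6}
$$
Together with (4) they prove the lemma, because
$$
(2n-3)(n+d)=(n-1)(2n-3+2d)+(2n-3-d).
$$

*Proof of (5).* We claim that for some $w_0>0$, we have $G\le G_0$ on $(0,w_0)$ and $G\ge G_0$ on $(w_0,\infty)$. For $\nu=\infty$ this holds with $w_0=c$.

For finite $\nu$, let $Z$ be standard normal in $\mathbb R^\nu$, with law $\gamma$. Then $G(w)=\gamma(wB)$ and $\pi_0(w)^d=\gamma(wB')$, where $B$ is the centered ball of radius $\sqrt\nu/c$ and $B'=[-1/2,1/2]^d\times\mathbb R^{\nu-d}$. For $A=B$ or $A=B'$, a change of variables and differentiation give
$$
w\,\frac{\partial}{\partial w}\log\gamma(wA)=\nu-E\left(\|Z\|^2\mid Z\in wA\right).
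$$
Among sets of a given Gaussian measure, the centered ball has the smallest conditional mean of $\|Z\|^2$, and this mean increases with the radius. So the ratio $G/\pi_0^d$ has a non-negative derivative wherever it is at most $1$. Since $g\le1$, once the ratio is at least $g$ it cannot later fall below $g$. As $G(W)$ and $G_0(W)$ have equal means, the claim follows.

Since $\lambda$ is non-increasing, the claim gives
$$
E\big[\Lambda\{G(W)-G_0(W)\}\big]=E\big[\{\lambda(W)-\lambda(w_0)\}\{G(W)-G_0(W)\}\big]\le0 .
$$

*Proof of (6).* Let
$$
M(x)=\frac{1-\Phi(x)}{\phi(x)}=\int_0^\infty e^{-xv-v^2/2}\,dv,
$$
which is a convex function of $x$. For fixed $l$, the function
$$
u\mapsto\{1-\Phi(u)\}\{\Phi(u)-\Phi(l)\}^{n-2}\,G_0(u-l)
$$
vanishes at $u=l$ and at infinity. Integrate its derivative over $u>l$, and then integrate against $n(n-1)\phi(l)\,dl$. This gives
$$
E\big[\big(1-\{1-\Phi(U)\}\Lambda\big)\,G_0(W)\big]=E\{M(U)\,G_0'(W)\}.
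$$
By symmetry, the same identity holds with $-L$ in place of $U$. Adding the two identities and using $2-(1-\pi)\Lambda=n-\Lambda$, we get
$$
\begin{aligned}
E\{(n-\Lambda)\,G_0(W)\}&=E\big[\{M(U)+M(-L)\}\,G_0'(W)\big]\\
&\ge E\{2M(W/2)\,G_0'(W)\}\\
&=d\,E\left[\left(\frac1{\pi_0(W)}-1\right)G_0(W)\right]\\
&\ge d\,E\left[\left(\frac{\Lambda}{n-3/2}-1\right)G_0(W)\right].
\end{aligned}
$$
The first inequality uses the convexity of $M$. The second equality uses $G_0'(w)=d\,G_0(w)\phi(w/2)/\pi_0(w)$ and $2M(w/2)\phi(w/2)=1-\pi_0(w)$. The last inequality uses Lemma 2. Rearranging gives (6). ∎

**6.1. Proof of Proposition 1.** Write $V=V(C)$ and $\mathcal E=\{V>0\}$. For $h\notin C$, let
$$
r_h^+=|\{i\in C:i\to h\}|,\qquad r_h^-=|\{i\in C:h\to i\}|,\qquad r_h=r_h^++r_h^- .
$$
The main step is the inequality
$$
E\left(\frac VR\,I\{r_h>0\}\right)\le(n-1)\,E\left(\frac{r_h}{R}\,I\{\mathcal E\}\right). \tag{7}
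$$

*Proof of (7).* By changing all signs if necessary, we may assume that $\mu_h$ exceeds the common mean of $C$. For $j\in C$, let $\mathcal E_j$ be the event that some pair within $(C\setminus\{j\})\cup\{h\}$ is rejected.

Fix distinct $i,j\in C$, and let $\tau$ exchange the values of $X_j$ and $X_h$. This exchange leaves $R$ unchanged and interchanges $\mathcal E$ with $\mathcal E_j$. Therefore
$$
\Delta=\frac{I\{\mathcal E\cap\mathcal E_j\}}{R}\,\big(I\{i\to h\}-I\{i\to j\}\big)
$$
changes sign under $\tau$. On $\{X_h>X_j\}$ we have $\Delta\ge0$ by (1). On the same set, the joint density is at least its value at the exchanged point, because the ratio of the two is $\exp\{(\mu_h-\mu_j)(X_h-X_j)\}$. Thus $E\Delta\ge0$. This is a standard transposition argument (see Hollander, Proschan and Sethuraman, 1977). Since $i\to j$ implies $\mathcal E$, summing over all distinct $i,j\in C$ gives
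$$
E\left(\frac1R\sum_{i\ne j}I\{i\to j\}\,I\{\mathcal E_j\}\right)\le(n-1)\,E\left(\frac{r_h^+}{R}\,I\{\mathcal E\}\right). \tag{8}
$$

Next we show that, for every outcome,
$$
V\,I\{r_h>0\}\le\sum_{i\ne j}I\{i\to j\}\,I\{\mathcal E_j\}+(n-1)\,r_h^-\,I\{\mathcal E\}. \tag{9}
$$
The sum equals $V$ unless there are $i,j\in C$ such that $i\to j$ and $\mathcal E_j$ fails. In that case, every rejected pair within $C\cup\{h\}$ contains $j$, so $V\le n-1$. If also $r_h>0$, then $\{h,j\}$ is rejected. We cannot have $j\to h$, since (1) would then give $i\to h$. Hence $h\to j$ and $r_h^-\ge1$. This proves (9), and (7) follows from (8) and (9).

*Proof of Proposition 1.* Since $R\ge V+\sum_{h\notin C}r_h$, inequality (7) gives
$$
(n-1)\Pr(\mathcal E)\ge(n-1)\,E\left(\frac VR\right)+\sum_{h\notin C}E\left(\frac VR\,I\{r_h>0\}\right)=E\left(\frac VR\,\{k-1-N(C)\}\right).
$$
The result follows because $N(C)\,V/R\le N(C)\,I\{\mathcal E\}$. ∎

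**6.2. Proof of Theorem 1.** Fix a class $C$ of size $n$. By translation, we may assume that its common mean is zero. Let $L=X_a$ and $U=X_b$ be its smallest and largest sample means, and let $T=(U-L)/s$, which is distributed as $Q_n$. On $\mathcal E=\{V(C)>0\}$ we have $a\to b$ by (1), so every set containing $a$ and $b$ is significant.

The count $N(C)$ depends on all the sample means in $C$. We replace it by a count that depends on them only through $L$ and $U$. Say that $h\notin C$ is *detached upward* if
$$
\max_{i\in A}X_i-\min\Big(L,\ \min_{i\in A}X_i\Big)>c_{|A|+n-1}\,s
$$
for every set $A$ that contains $h$ and is disjoint from $C$. Say that $h$ is *detached downward* if
$$
\max\Big(U,\ \max_{i\in A}X_i\Big)-\min_{i\in A}X_i>c_{|A|+n-1}\,s
$$
for every such $A$. Let $J$ equal $n$ plus the number of groups outside $C$ that are detached in neither direction. We will show that
$$
n+N(C)\le J\quad\text{and}\quad T>c_J\qquad\text{on }\mathcal E. \tag{10}
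$$

*Proof of (10).* Suppose that $\mathcal E$ occurs and that $h$ is detached upward. Let $B$ be any set containing $a$ and $h$. If $b\in B$, then $B$ is significant. If $b\notin B$, put $A=B\setminus C$. Then $|B|\le|A|+n-1$, and so
$$
W(B)>c_{|A|+n-1}\,s\ge c_{|B|}\,s .
$$
Thus $\{a,h\}$ is rejected, and $h$ is not isolated. The downward case is symmetric, and the first assertion follows.

Now suppose that $\mathcal E$ occurs and $X_h>U$. For every $A$ that contains $h$ and is disjoint from $C$, the left side of the upward condition equals $W(A\cup C)$, which exceeds $c_{|A|+n}\,s$. So $h$ is detached upward. Likewise, $h$ is detached downward if $X_h<L$. Hence $C$ and the groups that are not detached together form a set of size $J$ with range $U-L$. This set contains $a$ and $b$, so it is significant, which is the second assertion.

*Proof of Theorem 1.* By Proposition 1 and (10),
$$
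(k-1)\,E\left(\frac{V(C)}R\right)\le E\big[(J-1)\,I\{T>c_J\}\big]. \tag{11}
$$
We bound the right side by a pathwise version of the positive dependence argument of Benjamini and Yekutieli (2001); see also Lemma 1 of Lynch and Guo (2016).

Condition on the sample means outside $C$, which are independent of $(L,U,s)$. By Lemma 1(b), we may generate $(L,U,s)$ from $T$ and an independent pair $(v,v')$, monotonically in $T$. Condition also on $(v,v')$. A detached group stays detached when $L$ decreases, $U$ increases or $s$ decreases. Hence $J=J(T)$ is a non-increasing function of $T$.

If the set $S=\{t:t>c_{J(t)}\}$ is empty, the conditional expectation in (11) is zero. Otherwise, let $p$ be the largest value of $J$ on $S$, attained at $t_0\in S$. Every $t\in S$ satisfies $J(t)=p$ or $t>t_0$, and in both cases $t>c_p$. Therefore
$$
(J-1)\,I\{T>c_J\}\le(p-1)\,I\{T>c_p\}.
$$
The conditional law of $T$ is still that of $Q_n$. So the right side of (11) is at most $\max_{n\le p\le k}(p-1)\Pr(Q_n>c_p)$. Summing over the classes in (2) completes the proof. ∎

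**6.3. Proofs of Theorems 2 and 3.** Both procedures satisfy $\Pr(Q_p>c_p)\le\alpha_p$, with $\alpha_p$ as in Theorem 3. Since $\alpha\le1/9$, for $3\le j\le p\le k$ we have
$$
\Pr(Q_j>c_p)\le\alpha_p<\frac{p}{9p-9}<\frac{p}{9p-12}\le\frac{j}{9j-12}.
$$
Since $\nu\ge2k-3$, Lemma 3 applies to the sample size $j$ with $d=2j-3$. It gives
$$
\frac{\Pr(Q_{j-1}>c_p)}{j-1}\le\frac{\Pr(Q_j>c_p)}{j}.
$$
Thus, for $2\le n\le p\le k$,
$$
\frac{p-1}{k-1}\,\Pr(Q_n>c_p)\le\frac{p-1}{k-1}\cdot\frac np\,\alpha_p=\frac{n\alpha}{k}.
$$
By Theorem 1, $\mathrm{FDR}\le\sum_C|C|\alpha/k=k_0\alpha/k$. ∎

**6.4. Proof of Theorem 4.** Since $(p-1)/p\le(k-1)/k$, Theorem 1 gives $\mathrm{FDR}\le\rho\,k_0\alpha/k$ whenever
$$
\Pr(Q_n>c_p)\le\rho\,\frac{n\alpha}{p}\qquad\text{for all }2\le n\le p\le k. \tag{12}
$$
The constants in part (b) are non-decreasing and satisfy (12) with $\rho=1$ by definition. This proves part (b).

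For part (a), apply Lemma 3 to each sample size $j=n+1,\dots,p$, with $c=q_p(\alpha)$ and $d=\min(\nu,2j-3)$. This gives (12) with $\rho=\prod_j(1+\delta_j)$, where the product is over the $j$ with $3\le j\le k$ and $2j-3>\nu$, and
$$
\delta_j=\frac{y}{(x+1/2)(x+\nu)},\qquad x=j-\frac32,\qquad y=x-\frac\nu2\ge\frac12 .
$$
The intervals $[x-1/2,\,x+1/2]$ do not overlap, and they lie in $[\nu/2,\nu]$ because $k-1\le\nu$. On such an interval, $(t-\nu/2)/y$ is a probability density. Under this density, the mean of $t(t+\nu)$ is
$$
x(x+\nu)+\frac1{12}+\frac{2x+\nu}{12y}\le\left(x+\frac12\right)(x+\nu).
$$
By Jensen's inequality, the integral of $(t-\nu/2)/\{t(t+\nu)\}$ over the interval is at least $\delta_j$. Hence
$$
\log\rho\le\sum_j\delta_j\le\int_{\nu/2}^{\nu}\frac{t-\nu/2}{t(t+\nu)}\,dt=\frac12\log\frac{32}{27}.\qquad ∎
$$
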